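# Exact Haldane phase diagram of soft-core bosons in one-dimensional superlattices at weak and strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Bose-Hubbard chain with cyclically modulated hopping and on-site potentials, with no cutoff on the site occupation. Numerical work has found the Haldane phase diagram in its Mott regime and no quantized Chern number at weak interaction. We prove that on a ring of any size the Haldane diagram, including its boundary, is exact for sufficiently weak repulsion as well as for sufficiently strong repulsion. At weak coupling the gap at half a flux quantum is opened by a process of order $U^{N-1}$ that reverses the momenta of all $N$ bosons. We show that its amplitude vanishes at only one point of parameter space. With $\nu$ bosons per cell the Chern number is multiplied by $\nu$. At strong coupling we also prove a size-independent gap outside a strip of width $O(U^{-1/4})$ around the Haldane boundary.

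## I. Introduction

A slowly modulated one-dimensional insulator transports a charge given by a Chern number [1,2]. Such pumps have been realized with cold atoms in optical superlattices described by the Rice-Mele model [3,4]. The modulation phase acts as a second momentum, and for a suitable cycle the free-fermion chain has the phase diagram of the Haldane model [5,6].

Bosons inherit this structure exactly only in the hard-core limit. At finite repulsion $U$, topological Mott insulators have been studied numerically and perturbatively [7–11]. In particular, Chen, Zhang, Zhang and Zhu [12] recovered the Haldane diagram at $U=3$ and $10$ on twelve sites, and reported that the Chern number is unquantized below $U\approx2$. Rigorous gap-stability theorems are available for fermions with bounded interactions [13,14], but they do not directly cover unbounded occupations. Separately, bosons on a ring with half a flux quantum are known to form a doublet of opposite currents [15,16]. Its splitting was shown by order counting to be $O(U^{N-1})$ at unit filling [15], and was computed in closed form for a four-site superlattice [16]. To our knowledge, the zeros of this splitting have not been determined for general ring size. They are what fixes the Chern number.

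In this paper we establish three results analytically.

(i) On every finite ring at half filling, the Haldane diagram is exact for all sufficiently small $U>0$ and for all sufficiently large $U$ (Theorems 1 and 3). A Mott regime is therefore not needed for quantization on a finite ring. The main new step is a proof that the tree diagrams for the splitting cannot cancel.

(ii) On rings of at least three cells with $\nu$ bosons per cell, the weak-coupling Chern number is $\nu$ times the Haldane value (Theorem 2).

(iii) For $U\ge Cr^{-4}$, where $r$ is a lower bound on half the band gap along the cycle, the gap is uniform in the system size and the Chern number is the Haldane value (Theorem 4).

Section II defines the model. Section III contains the statements and proofs, and Sec. IV summarizes them and their limits.

## II. Model

We consider $N$ bosons on a ring of $L=2M$ sites,
$$
H=-\sum_j t_j(a_j^\dagger a_{j+1}+\mathrm{h.c.})+\sum_j\mu_jn_j+UV,\qquad V=\tfrac12\sum_jn_j(n_j-1),\tag{1}
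$$
with the twisted boundary condition $a_{j+L}=e^{i\theta}a_j$. Odd sites (sublattice A) have $t_j=1+d$ and $\mu_j=\Delta$. Even sites (sublattice B) have $t_j=1-d$ and $\mu_j=-\Delta$. The cycle is
$$
d=\delta\cos\beta,\qquad \Delta=g-h\sin\phi\sin\beta,\qquad \delta\neq0 .\tag{2}
$$
This is the model of Ref. [12], after $a_j\to(-1)^ja_j$ and the removal of a term proportional to $N$. Half filling means $N=M$.

We write $z=d+i\Delta$ and keep $z$ in a fixed rectangle $\mathcal K=\{|d|\le d_0,\ |\Delta|\le\Delta_0\}$ with $d_0<1$. The cycle passes through $z=0$ exactly on the *Haldane lines* $|g|=|h\sin\phi|$. Elsewhere its winding number about the origin is
$$
w=\begin{cases}-\operatorname{sgn}(\delta h\sin\phi),&|g|<|h\sin\phi|,\\ 0,&|g|>|h\sin\phi|.\end{cases}\tag{3}
$$

A function of momentum $p$ has the form $e^{ipj}x_A$ on odd sites and $e^{ipj}x_B$ on even sites. The one-particle Hamiltonian acts on $(x_A,x_B)$ as
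$$
H_1(p)=\begin{pmatrix}\Delta&-T(p)\\-\bar T(p)&-\Delta\end{pmatrix},\qquad T(p)=2\cos p+2id\sin p .\tag{4}
$$
Its eigenvalues are $\pm\mathcal E(p)$, where $\mathcal E(p)^2=\Delta^2+4d^2+4(1-d^2)\cos^2p$. For $|p|<\pi/2$, let $u_p$ be the normalized lower-band function with $(x_A,x_B)$ a positive multiple of $(T(p),\mathcal E(p)+\Delta)$. It is smooth in $(p,z)$, and $\bar u_p=u_{-p}$.

If the ground state $\Psi(\theta,\beta)$ is nondegenerate on the whole torus, its Chern number is
$$
C_{\rm MB}=\frac1{2\pi}\iint(\partial_\beta\mathcal A_\theta-\partial_\theta\mathcal A_\beta)\,d\theta\,d\beta,\qquad \mathcal A=i\langle\Psi|\partial\Psi\rangle .\tag{5}
$$
Half-filled hard-core bosons map to a filled fermion band and have $C_{\rm MB}=w$ [1,6]. This is the Haldane diagram; its overall sign is a matter of orientation. A $\beta$-independent gauge transformation spreads the twist into a phase $e^{i\theta/L}$ on every bond, without changing the spectrum or $C_{\rm MB}$.

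Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on $L$, $N$ and $\mathcal K$, except in Sec. III F, where they depend only on $\mathcal K$.

## III. Topological properties

### A. Constraints at arbitrary interaction

We begin with two consequences of the flux-insertion argument of Refs. [17].

**Proposition 1.** *Let $N=M$ and $U\ge0$. At $z=0$ the ground state is degenerate for some $\theta$. At $g=0$, $C_{\rm MB}$ is odd whenever it is defined.*

*Proof.* Spread the twist. Let $\mathcal T$ be the translation by one site and $\mathcal R=\exp(-2\pi i\sum_jjn_j/L)$. Then $\mathcal T$ maps $H(\theta,z)$ to $H(\theta,-z)$, and $\mathcal R$ maps $H(\theta,z)$ to $H(\theta+2\pi,z)$. At half filling $\mathcal T\mathcal R=-\mathcal R\mathcal T$.

Suppose the ground state at $z$ is nondegenerate for all $\theta$. Choose it smoothly with $\Psi(\theta+2\pi)=\mathcal R\Psi(\theta)$, and let $\gamma(z)=\int_0^{2\pi}\mathcal A_\theta\,d\theta$. The family $e^{i\theta/2}\mathcal T\Psi(\theta)$ has the same properties at $-z$, so $\gamma(-z)=\gamma(z)+\pi$ modulo $2\pi$. This is impossible at $z=0$.

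For $g=0$ we have $z(\beta+\pi)=-z(\beta)$. Each half of the cycle then changes $\gamma$ by the same odd multiple of $\pi$, and the total change is $2\pi C_{\rm MB}$. ∎

Thus the gap closes on the Haldane lines for every $U$. It remains to exclude gap closings elsewhere.

### B. Excitation gap at weak interaction

**Theorem 1.** *Let $N=M\ge2$. There is $U_->0$, depending on $L$ and $\mathcal K$, such that for $0<U<U_-$:*

1. *the ground state is nondegenerate for all $\theta$ and all $z\in\mathcal K$, except at $(\theta,z)=(\pi,0)$;*
2. *at $\theta=\pi$ the gap lies between $c|z|U^{N-1}$ and $C|z|U^{N-1}$;*
3. *$C_{\rm MB}=w$ for every cycle in $\mathcal K$ off the Haldane lines.*

The proof occupies this subsection and the next two.

At $U=0$ and $|\theta|<\pi$ the ground state is the nondegenerate condensate $\Xi_\theta=u_{\theta/L}^{\otimes N}$. By compactness, it suffices to study $\theta=\pi+\vartheta$ with $|\vartheta|\le\vartheta_0$, for a small fixed $\vartheta_0$.

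Put $q=\pi/L$. The two lowest orbitals have momenta $\pm q+\vartheta/L$ and energies $\varepsilon_\pm$. Let $|n\rangle$ have $n$ bosons in the orbital "$-$" and $N-n$ in the orbital "$+$". These $N+1$ states are separated by a gap from all others. Let $P_0$ project on their span, and let $P$ be the corresponding spectral projector at small $U$. The lowest $N+1$ levels are the eigenvalues of
$$
H_{\rm eff}=\mathcal B^{-1/2}P_0HPP_0\,\mathcal B^{-1/2},\qquad \mathcal B=P_0PP_0 ,\tag{6}
$$
which is analytic in $U$ and smooth in $(\vartheta,z)$ [18].

Write $u=u_q$, $E=\mathcal E(q)$ and $I=\sum_j|u(j)|^4$. First-order perturbation theory gives the diagonal entries
$$
E_n=(N-n)\varepsilon_++n\varepsilon_-+U\Big[I\Big(\tfrac{N(N-1)}2+n(N-n)\Big)+O(\vartheta)\Big]+O(U^2).\tag{7}
$$
Translation by two sites conserves $n$ modulo $M$. For $N=M$, the only off-diagonal entry therefore joins $|0\rangle$ and $|N\rangle$. By Eq. (7), all other states lie at least $cU$ above $\min(E_0,E_N)$. Up to a scalar, the ground state is thus governed by
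$$
\begin{pmatrix}\eta&\bar\kappa\\ \kappa&-\eta\end{pmatrix},\qquad \eta=\tfrac12(E_0-E_N),\quad\kappa=\langle N|H_{\rm eff}|0\rangle .\tag{8}
$$

Complex conjugation sends $\vartheta\to-\vartheta$ and exchanges $|0\rangle$ with $|N\rangle$, so $\eta$ is odd in $\vartheta$. Also $\partial_\vartheta\eta>0$ at $U=0$, because the group velocity at $q$ is positive. Hence $\eta$ has the sign of $\vartheta$ for small $U$ and $\vartheta_0$. A degeneracy requires $\vartheta=0$ and $\kappa=0$, and we now set $\vartheta=0$.

For $3q\le p\le\pi-3q$ the matrix $H_1(p)+E$ is positive, with inverse
$$
G(p)=\frac1{4(1-d^2)(\cos^2q-\cos^2p)}\begin{pmatrix}E-\Delta&T(p)\\ \bar T(p)&E+\Delta\end{pmatrix}.\tag{9}
$$
The prefactor is positive, and so are $E\pm\Delta$.

Define *branches* recursively. The function $u$ is a branch of momentum $q$. If $f_1,f_2,f_3$ are branches whose momenta add up to $p\le\pi-3q$, then $G(p)(f_1f_2f_3)$ is a branch of momentum $p$. Products are taken site by site. A *tree value* is a number
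$$
v=\sum_jf_1(j)f_2(j)f_3(j)f_4(j),\tag{10}
$$
where the four branches have total momentum $\pi$.

**Lemma 1.** *For $N=M$, $\kappa=(-1)^NU^{N-1}\Gamma(z)+O(U^N)$. Here $\Gamma$ is a nonempty finite sum of tree values, with positive coefficients that do not depend on $z$.*

*Proof.* Add the constant $NE$ to $H$, so that $H_{\rm eff}=O(U)$. Expand $F(\tau)=\langle N|e^{-\tau H}|0\rangle$ in $U$ by Wick's theorem.

Each vertex has a factor $-U$, two incoming lines and two outgoing lines. An internal line of duration $s>0$ carries $e^{-s(H_1+E)}$. Each incoming external leg carries $u$. Each outgoing leg carries the complex conjugate of $\bar u$, which is again $u$. All combinatorial factors are positive.

A connected component with $k$ incoming legs has $k$ outgoing legs. Translation by two sites multiplies it by $e^{4iqk}=e^{2\pi ik/M}$, so it vanishes unless $M$ divides $k$. There are no vacuum components, since all lines point forward in time. For $N=M$, only connected graphs survive. A connected graph with $m$ vertices has $2m-N\ge m-1$ internal lines. Hence $m\ge N-1$, with equality exactly for trees.

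Cutting an internal line of a tree leaves an odd number of legs, at least three, on each side. The line therefore carries a momentum in $[3q,\pi-3q]$, and its propagator decays exponentially in $s$. Integrating over its duration gives $G(p)$. The direction of the line is irrelevant, since $H_1$ is real and symmetric at $\theta=\pi$. The remaining overall time gives a factor $\tau$. Rooting the tree at any vertex puts its value in the form (10). Therefore
$$
F(\tau)=(-U)^{N-1}\big[\tau\Gamma+O(1)\big]+O(U^N),\tag{11}
$$
where $O(1)$ refers to $\tau\to\infty$ in the coefficient of $U^{N-1}$.

On the other hand, Eq. (6) implies
$$
P_0e^{-\tau H}P_0=\mathcal B^{1/2}e^{-\tau H_{\rm eff}}\mathcal B^{1/2}+P_0e^{-\tau H}(1-P)P_0 .\tag{12}
$$
At each order in $U$, the first term is a polynomial in $\tau$ and the second decays exponentially. Their $(N,0)$ entries must therefore vanish separately below order $N-1$. The coefficient of $\tau^0$ gives $\mathcal B_{N0}=O(U^{N-1})$. Since $\mathcal B=1+O(U)$ and $H_{\rm eff}=O(U)$, the coefficient of $\tau$ then gives $\kappa=O(U^{N-1})$, and it equals $-\kappa+O(U^N)$. Comparison with Eq. (11) proves the lemma. ∎

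### C. Absence of cancellations

The tree values are complex, and their number grows rapidly with $N$. Nevertheless they all lie in one half-plane.

**Lemma 2.** *If $d\ne0$, then $\operatorname{Im}\Gamma$ is nonzero and has the sign of $-d$. If $d=0$, then $\Gamma$ is real and has the sign of $\Delta$. Near the origin, $\Gamma=c_1\Delta-ic_2d+O(|z|^2)$ with $c_1,c_2>0$.*

*Proof.* It suffices to prove these statements for each tree value. If the product in Eq. (10) has components $(y_A,y_B)$, its momentum $\pi$ gives $v=M(y_B-y_A)$.

*The case $d>0$.* For $0<p<\pi$, put $\chi(p)=\arg T(p)\in(0,\pi)$. Direct multiplication gives
$$
\tfrac12T(p)T(p')=T(p+p')+2(1-d^2)\sin p\sin p' .
$$
For $p+p'<\pi$, adding a positive number to $T(p+p')$ lowers its argument. Also $T(\pi-p)=-\bar T(p)$. Hence
$$
\chi(p)+\chi(p')<\chi(p+p'),\qquad\chi(p)+\chi(\pi-p)=\pi .\tag{13}
$$

We claim that every branch of momentum $p$ has nonzero components with
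$$
0<\arg x_A\le\chi(p),\qquad-\chi(p)\le\arg x_B\le0 .\tag{14}
$$
This holds for $u$. It passes to products by the inequality in Eq. (13).

To see that it is preserved by $G(p)$, use Eq. (9). The new $A$ component is a positive multiple of $(E-\Delta)x_A+Tx_B$. The two terms have arguments in $(0,\chi]$ and $[0,\chi]$. Since $\chi<\pi$, their sum is nonzero, with argument in $(0,\chi]$. Likewise both terms of $\bar Tx_A+(E+\Delta)x_B$ have arguments in $[-\chi,0]$. This proves the claim.

For four momenta adding up to $\pi$, Eq. (13) gives $\sum_i\chi(p_i)<\pi$. Thus $\operatorname{Im}y_A>0\ge\operatorname{Im}y_B$, and $\operatorname{Im}v<0$.

*The case $d<0$.* Changing the sign of $d$ conjugates all components, so $\operatorname{Im}v>0$.

*The case $d=0$.* Put $\sigma=x_A+x_B$ and $\rho=x_B-x_A$. Up to positive factors, and for any $d$, the operations that build a tree are
$$
\begin{aligned}
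u:\quad&(\sigma,\rho)=\big(E+\Delta+T(q),\ E+\Delta-T(q)\big),\\
\text{product}:\quad&(\sigma\tilde\sigma+\rho\tilde\rho,\ \ \sigma\tilde\rho+\rho\tilde\sigma),\\
G(p):\quad&\big((E+\operatorname{Re}T)\sigma+(\Delta+i\operatorname{Im}T)\rho,\ \ (E-\operatorname{Re}T)\rho+(\Delta-i\operatorname{Im}T)\sigma\big).
\end{aligned}\tag{15}
$$
In the last line $E>|T(p)|$. At $d=0$ the function $u$ has $\sigma>0$ and $\operatorname{sgn}\rho=\operatorname{sgn}\Delta$. Both operations preserve these two properties, and $v$ is $M$ times the final $\rho$.

*The origin.* At $z=0$ every $\sigma$ is positive and every $\rho$ vanishes. To first order, $u$ has $\rho=\Delta-2id\sin q$. Since $\operatorname{Im}T=2d\sin p$ with $\sin p>0$, Eq. (15) preserves the form $\rho=c_1\Delta-ic_2d+O(|z|^2)$ with positive coefficients. ∎

Lemma 2 and compactness give $c|z|\le|\Gamma(z)|\le C|z|$ on $\mathcal K$.

At $z=0$, translation by one site is a symmetry, and it has the distinct eigenvalues $\pm i$ on $|0\rangle$ and $|N\rangle$. Thus $\kappa=0$ there for all small $U$. The smooth remainder in Lemma 1 therefore vanishes at $z=0$, and
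$$
\kappa=(-1)^NU^{N-1}\big[\Gamma(z)+O(U|z|)\big].\tag{16}
$$
For small $U$ this vanishes only at $z=0$. Together with Eq. (8), this proves parts 1 and 2 of Theorem 1.

### D. Chern number at weak interaction

Fix a cycle avoiding the origin. For $\theta\in[-\pi,\pi]$, the overlap $\langle\Xi_\theta|\Psi\rangle$ never vanishes. Away from $\pm\pi$ its modulus is close to one. Near $\pm\pi$ this follows from Eq. (8), because $\eta$ has the sign of $\vartheta$.

Choose the phase of $\Psi$ to make this overlap positive. This gauge is smooth on the cylinder and periodic in $\beta$. At its ends, $\Xi_\pi=|0\rangle$ and $\Xi_{-\pi}=|N\rangle$, and the lower eigenvector of Eq. (8) is proportional to $|0\rangle-(\kappa/|\kappa|)|N\rangle$. Hence
$$
\Psi(\pi,\beta)=e^{i\zeta(\beta)}\Psi(-\pi,\beta),\qquad e^{i\zeta}=-\kappa/|\kappa|+O(U).
$$
Stokes' theorem applied to Eq. (5) gives $2\pi C_{\rm MB}=\oint d\zeta$. Thus $C_{\rm MB}$ is the winding number of $\kappa$, which by Eq. (16) is that of $\Gamma$.

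By Lemma 2, the segment joining $\Gamma(z)$ to $-iz=\Delta-id$ never contains zero. So $\Gamma$ has winding number $w$. This completes the proof of Theorem 1. ∎

The same amplitude controls higher fillings.

**Theorem 2.** *Let $M\ge3$ and $N=\nu M$ with $\nu$ a positive integer. Fix a cycle off the Haldane lines. For all sufficiently small $U>0$, the ground state is nondegenerate on the torus and $C_{\rm MB}=\nu w$.*

*Proof.* Take first $\vartheta=0$. As in Lemma 1, a connected graph that moves a net number $k$ of bosons from $u$ to $\bar u$ vanishes unless $M$ divides $k$. It has at least $|k|-1$ vertices. The $(n+kM,n)$ entry of $P_0e^{-\tau H}P_0$ is therefore $O(U^{|k|(M-1)})$.

Matrices obeying these bounds form an algebra. By Eq. (12), it contains $\mathcal B$, $\mathcal B^{\pm1/2}$ and $H_{\rm eff}$. For $k=1$ the leading graphs consist of one tree from Lemma 1 and spectator lines without vertices. Thus
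$$
\langle n+M|H_{\rm eff}|n\rangle=b_n(-1)^MU^{M-1}\Gamma+O(U^M),\qquad b_n>0 .
$$
For every $\vartheta$, all off-diagonal entries are $O(U^2)$, because $V$ changes $n$ by at most two and $M\ge3$.

Now set $\vartheta=Uy$ with $|y|\le y_0$ small. After a scalar is subtracted, $H_{\rm eff}/U$ is a small perturbation of the diagonal matrix $I\,n(N-n)$. Its kernel is spanned by $|0\rangle$ and $|N\rangle$. A second reduction of the form (6) gives Eq. (8), again with $\eta$ odd and increasing in $y$.

At $y=0$, a step of $kM$ in $H_{\rm eff}/U$ is of order $U^{|k|(M-1)-1}$. The lowest order connecting $|0\rangle$ to $|N\rangle$ therefore comes only from $\nu$ successive steps of size $M$. Its $\nu-1$ energy denominators are all negative, so
$$
\kappa=\pm b(z)\,U^{\nu(M-2)+1}\big[\Gamma^\nu+O(U)\big],\qquad b(z)>0,
$$
with a fixed sign. This does not vanish on the cycle.

For $y_0U\le|\vartheta|\le\vartheta_0$, Eq. (7) separates the lowest diagonal entry from the others by at least $cU$. This dominates the off-diagonal entries, so the ground state is nondegenerate and close to $\Xi_\theta$. The gauge argument above now gives the winding number of $\Gamma^\nu$, which is $\nu w$. ∎

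Such multiples of the band Chern number were found earlier in deep-lattice Mott phases [8] and from a perturbative count of degeneracy points [11].

### E. Strong interaction on a finite ring

**Theorem 3.** *Let $N=M\ge2$. There is $U_+<\infty$, depending on $L$ and $\mathcal K$, such that parts 1 and 3 of Theorem 1 hold for all $U>U_+$.*

*Proof.* Apply analytic perturbation theory [18] to $H/U$. The low-energy levels of $H$ are then the eigenvalues of a matrix on the hard-core subspace that is analytic in $1/U$.

At $1/U=0$ this matrix describes free fermions with twist $\theta+\pi(N-1)$. Their ground state is degenerate only if $z=0$ and $p=\pi/2$ is an allowed momentum, that is, only at $(\theta,z)=(\pi,0)$. Near this point the two lowest levels are described by $H_1(\pi/2+\vartheta/L)$. Its three Pauli components have an invertible Jacobian with respect to $(\vartheta,d,\Delta)$.

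By the implicit function theorem and compactness, there is exactly one degenerate point for small $1/U$. Proposition 1 places it at $z=0$, and the symmetry $\theta\to-\theta$ places it at $\theta=\pi$. Finally, $C_{\rm MB}=w$ by continuity in $1/U$. ∎

### F. Thermodynamic limit

**Theorem 4.** *There is a constant $C$, depending only on $\mathcal K$, with the following property. Let $0<r\le1/2$, and suppose that $\sqrt{\Delta^2+4d^2}\ge r$ along the cycle. Then there are an integer $L_r$ and a number $\gamma_r>0$ such that, for all $U\ge Cr^{-4}$, all multiples $L$ of $L_r$, and all $\theta$ and $\beta$, the Hamiltonian (1) on the full Fock space has a nondegenerate ground state. This state has $N=L/2$ and a gap of at least $\gamma_r$, and $C_{\rm MB}=w$.*

Along the cycle (2),
$$
\sqrt{\Delta^2+4d^2}\ \ge\ \min\!\Big(1,\frac{2|\delta|}{|h\sin\phi|}\Big)\,\big||g|-|h\sin\phi|\big| .
$$
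At fixed $\delta$, the theorem therefore covers everything outside a strip of width $O(U^{-1/4})$ around the Haldane lines.

We use Theorem 2 of Yarotsky [19], in one dimension and with his exponent $\varkappa=5/4$. Consider a translation-invariant Hamiltonian $\sum_x(Q_x+\Phi_x'+\Phi_x'')$ on a ring whose sites may be infinite dimensional. Each term acts on an interval $\Lambda_x$ of $n_0$ sites. Suppose that $Q_x$ is diagonal in a product basis, annihilates a product basis vector $\Omega$ on $\Lambda_x$, and is at least $1$ on its orthogonal complement. Suppose also that, for some $\alpha<1$,
$$
\pm\Phi_x'\le\alpha Q_x,\qquad\|\Phi_x''\|\le b_0(1-\alpha)^{5/2},\tag{17}
$$
where $b_0>0$ depends only on $n_0$. Then the ground state is nondegenerate, with a gap independent of the volume. The lower bound on the gap given by the cluster expansion of Ref. [19] depends only on $\alpha$ and $n_0$.

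*Proof of Theorem 4.* We spread the twist and bring $H$ to this form in three steps.

*Step 1: removing transitions out of the hard-core space.* Let $K_j$ be the hopping term on bond $j$, and let $\Pi_j$ project on $n_j,n_{j+1}\le1$. The operator $J_j=(1-\Pi_j)K_j\Pi_j$ maps $|1,1\rangle$ into the span of $|2,0\rangle$ and $|0,2\rangle$. With $S_j=(J_j^\dagger-J_j)/U$ we have $[UV,S_j]=-J_j-J_j^\dagger$. Conjugation by $\prod_{j\ \rm odd}e^{S_j}\prod_{j\ \rm even}e^{S_j}$ therefore cancels $\sum_j(J_j+J_j^\dagger)$.

Each remainder term acts on at most six consecutive sites and conserves their total occupation $n$. In the sector $n$ its norm is at most $C(1+n)/U$. This follows from $\|S_j\|\le C/U$, $\|K_j\|\le Cn$, and the boundedness of the commutators of $S_j$ with the on-site terms of $UV$.

Write $n_j=2m_j+s_j$ with $s_j\in\{0,1\}$, so that $n_j(n_j-1)/2=2m_j^2+m_j(2s_j-1)$. Let $H_{XX}$ be the hard-core Hamiltonian acting on the variables $s_j$ alone. The conjugated Hamiltonian is
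$$
H_{XX}+2U\sum_jm_j^2+\sum_j\big[Um_j(2s_j-1)+W_j+R_j\big],\tag{18}
$$
$$
\pm W_j\le C\sum_{|i-j|\le3}m_i^2,\qquad\|R_j\|\le C/U .
$$
Here $R_j$ is the part of the remainder with $n\le6$. The operator $W_j$ collects the part with $n>6$, the term $2\mu_jm_j$, and $(1-\Pi_j)(K_j-K_j^{XX})(1-\Pi_j)$. Each of these three pieces acts only where some $m_i\ge1$, and is at most linear in the occupations. This gives the bound on $W_j$.

*Step 2: disentangling the free fermions.* We use a block decomposition of the kind introduced in Ref. [20]. On the infinite chain, let $Z$ equal $+1$ on A and $-1$ on B. Join $Z$ to $H_1$ by a path $H_1(\xi)$ as follows. Switch on uniform hopping, change the staggered potential from $1$ to $\sqrt{\Delta^2+4d^2}$, and then rotate $(2d,\Delta)$ at fixed length. The distance $r_\xi$ of the spectrum from zero is at least $r$, and $\int\|\dot H_1\|r_\xi^{-1}d\xi\le C\log(1/r)$. The spread twist only shifts the momentum and affects none of the estimates.

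Let $P_\xi$ be the lower-band projector, and let $Y$ be the unitary generated by $F_\xi=[\dot P_\xi,P_\xi]$. Then $Y^\dagger H_1Y=Z\mathcal E$, because $\mathcal E=|H_1|$ is a scalar at each momentum.

Put $\omega=cr$ and $\|X\|_\omega=\max_\pm\|e^{\pm\omega j}Xe^{\mp\omega j}\|$. These weights change $H_1(\xi)$ by $O(\omega)$. The resolvent formula for $P_\xi$ along the imaginary axis therefore gives $\|F_\xi\|_\omega\le C\|\dot H_1\|/r_\xi$.

Cut the chain into blocks of even length $\ell$. Let $Y_1$ be generated by the block-diagonal part $F^{(1)}$ of $F$. Taking this part does not increase the weighted norm, so $\|Y_1\|_\omega\le r^{-C}$. The generator of $Y_1^\dagger Y$ is $Y_1^\dagger(F-F^{(1)})Y_1$. Since $F-F^{(1)}$ only connects sites across a cut, the $(i,j)$ entry of this generator is bounded by
$$
r^{-C}\sum_{\text{cuts }a}e^{-\omega(|i-a|+|j-a|)/2}.
$$
Keep only the entries inside the intervals of length $\ell$ centered on the cuts, and call the resulting unitary $Y_2$. The Schur test and Duhamel's formula give $\|Y-Y_1Y_2\|\le r^{-C}e^{-cr\ell}$.

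The second quantization $\mathcal U$ of $Y_1Y_2$ is a two-layer circuit of number-conserving gates on intervals. Such gates are local in the variables $s_j$ under the Jordan-Wigner map. They can therefore be placed on any sufficiently long ring whose length is a multiple of $\ell$.

The function $b=(\mathcal E-r/2)^{1/2}$ is bounded and analytic for $|\operatorname{Im}p|\le cr$. Its truncation $b_\ell$ to range $\ell$ differs from it by at most $r^{-C}e^{-cr\ell}$. Hence $(Y_1Y_2)^\dagger H_1Y_1Y_2$ equals $Z(r/2+b_\ell^2)$, up to an operator of this norm and of range $O(\ell)$.

Let $f_j$ be the fermion annihilation operator on A and the creation operator on B. Up to a constant,
$$
\mathcal U^\dagger H_{XX}\mathcal U=\frac r2\sum_jf_j^\dagger f_j+\sum_yD_y^\dagger D_y+\sum_x\Theta_x,\qquad\|\Theta_x\|\le\ell^2r^{-C}e^{-cr\ell}.\tag{19}
$$
Here $x$ labels blocks. The operator $D_y$ is the linear combination of the $f_j$ given by row $y$ of $b_\ell$, conjugated on B.

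*Step 3: verifying Eq. (17).* Regard the blocks as sites. After conjugation by $\mathcal U$, all terms assigned to block $x$ act within an interval $\Lambda_x$ of $n_0$ blocks, where $n_0$ is an absolute constant. Let $\Omega$ be the vector with all $m_j=0$ and all $f_j^\dagger f_j=0$. It has one boson on each B site. Define
$$
\mathcal N_x=\sum_{j\in\Lambda_x}f_j^\dagger f_j,\qquad\mathcal M_x=\sum_{j\in\Lambda_x}m_j^2,\qquad\mathcal M_x^0=\sum_{j\in x}m_j^2,
$$
$$
k_x=\frac r{2n_0}\mathcal N_x+\sum_{y\in x}D_y^\dagger D_y .
$$
Since $\|b_\ell\|\le C$, we have $(r/2n_0)\mathcal N_x\le k_x\le\lambda\mathcal N_x$ for a constant $\lambda\ge1$. Now set
$$
\begin{aligned}
Q_x&=\lambda\mathcal N_x+U\Big(\tfrac32\mathcal M_x^0+\tfrac1{2n_0}\mathcal M_x\Big),\\
\Phi_x'&=k_x-\lambda\mathcal N_x+\mathcal U^\dagger\sum_{j\in x}\big[Um_j(2s_j-1)+W_j\big]\,\mathcal U,\\
\Phi_x''&=\Theta_x+\mathcal U^\dagger\sum_{j\in x}R_j\;\mathcal U .
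\end{aligned}
$$
By Eqs. (18) and (19), their sum over $x$ is the conjugated Hamiltonian, up to a constant. For $U\ge2n_0$, $Q_x$ has the required properties.

The circuit $\mathcal U$ commutes with every $m_j$. The last term of $\Phi_x'$ is therefore bounded in both signs by $U\mathcal M_x^0+C\mathcal M_x$. For $U\ge3n_0C$ this is at most two thirds of the $U$-dependent part of $Q_x$. So the first inequality in Eq. (17) holds with $\alpha=1-r/(2n_0\lambda)$. Moreover,
$$
\|\Phi_x''\|\le\ell^2r^{-C}e^{-cr\ell}+C\ell/U .
$$
Take $\ell$ to be an even integer near $C'r^{-1}\log(1/r)$ with $C'$ large. Then take $U\ge C''r^{-4}$ with $C''$ large. Both terms become smaller than $\tfrac12b_0(1-\alpha)^{5/2}$, and Yarotsky's theorem gives nondegeneracy and the uniform gap.

The hypotheses persist when $\Phi_x'+\Phi_x''$ is scaled continuously to zero, and all terms conserve the particle number. The ground state therefore has the particle number of $\Omega$, which is $L/2$. Finally, at fixed $L$ the gap stays open as $U\to\infty$. Hence $C_{\rm MB}$ equals its hard-core value $w$. ∎

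## IV. Conclusion

We have proved that soft-core bosons on a finite superlattice ring reproduce the Haldane phase diagram exactly, at both weak and strong repulsion. In both regimes the only ground-state degeneracy lies at $\theta=\pi$ and $d=\Delta=0$. At weak coupling this follows from the sector condition (14), which prevents cancellations in the $N$-boson tunneling amplitude. The same amplitude gives Chern number $\nu w$ with $\nu$ bosons per cell. At strong coupling the gap and the Chern number persist in the thermodynamic limit, outside a strip of width $O(U^{-1/4})$.

The weak-coupling theorem is compatible with a gapless superfluid on the infinite chain [10,12], since its gap is not uniform in $L$. On a finite ring, the avoided crossing in Eq. (8) has a width in $\theta$ of order $|z|U^{N-1}$. This scales as $U^5$ for twelve sites, so a fixed numerical grid cannot resolve it as $U\to0$.

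Two ranges remain open. For $U_-\le U\le U_+$ on a general finite ring, only Proposition 1 applies. In the thermodynamic limit we have not excluded additional gap closings inside the strip. We have also not evaluated the thresholds, so the particular values $U=3$ and $10$ of Ref. [12] are not certified by these theorems.
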